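\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Analytic torsion and the BCOV invariant]{Analytic torsion for $K3^{[2]}$-type fourfolds with involution: the exact relation with the BCOV invariant}
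\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imaike attached a holomorphic torsion invariant to manifolds of $K3^{[2]}$-type with antisymplectic involution. For certain natural involutions he showed that it is proportional to the BCOV invariant of the Calabi-Yau 4-fold resolving the quotient. We prove this for every antisymplectic involution and determine the constant. We deduce Imaike's conjecture on the birational invariance of his invariant. We also show that, apart from twelve anti-invariant lattices, the Calabi-Yau 4-fold is birational to one coming from a natural involution, even when the given involution is not natural. Its BCOV invariant is then given by a Borcherds product and a Siegel modular form.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The BCOV invariant $\tau_{BCOV}$ of a Calabi-Yau manifold is a metric-independent normalization of the weighted product of analytic torsions considered by Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV}. It is due to Fang-Lu-Yoshikawa \cite{FLY} for threefolds and to Eriksson-Freixas i Montplet-Mourougane \cite{EFM} in general. Fu-Zhang \cite{FZ} proved that birational projective Calabi-Yau manifolds have the same BCOV invariant. A second family of invariants comes from equivariant analytic torsion: Yoshikawa's invariant $\tau_{M_0}$ of 2-elementary K3 surfaces \cite{Y04}, and its four-dimensional analogue introduced by Imaike \cite{I1,I2,I3}. This paper settles the relation between Imaike's invariant and the BCOV invariant.

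Let $X$ be a manifold of $K3^{[2]}$-type with an antisymplectic involution $\iota$. Then $X$ is projective, and the fixed locus $F$ is a nonempty smooth surface, possibly disconnected \cite{Be11}. Let $M$ and $T$ be the invariant and anti-invariant sublattices of $H^2(X,\ZZ)$, and set $t=\operatorname{Tr}(\iota^*|_{H^{1,1}(X)})=2\rk M-21$. For an invariant Ricci-flat K\"ahler metric, Imaike's invariant is
\[
\tau(X,\iota)=\tau_\iota(\Omega^1_X)\,\vol(X)^{\frac{(t-1)(t-7)}{16}}\,\tau(\OO_F)^{-2}\,\vol(F)^{-2}\,\vol_{L^2}(H^1(F,\ZZ)).
\]
Here $\vol(F)$ is the product of the volumes of the components, and $\vol_{L^2}$ is the Gram determinant. The quotient $Z=\operatorname{Bl}_F(X)/\iota$ is a Calabi-Yau 4-fold, by Camere-Garbagnati-Mongardi \cite{CGM}.

The involution is \emph{natural} if $(X,\iota)=(Y^{[2]},\sigma^{[2]})$ for a 2-elementary K3 surface $(Y,\sigma)$. Let $M_0=H^2(Y,\ZZ)^\sigma$ be its type. The main theorem of \cite{I3} states that $\tau_{BCOV}(Z)/\tau(X,\iota)$ depends only on $M_0$, provided that $\iota$ is natural, $\rk M_0\leqq17$, and the roots of $M_0^\perp$ form one orbit. We remove all three hypotheses and compute the ratio.

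The exceptional divisor of $Z\to X/\iota$ is a $\PP^1$-bundle over $F$. Restriction to it and integration along the fibers give a map $H^3(Z,\ZZ)\to H^1(F,\ZZ)$. Let $d(X,\iota)$ be the order of its cokernel. This topological invariant divides $2^{b_1(F)}$.

\begin{thm}\label{A}
For every manifold of $K3^{[2]}$-type with antisymplectic involution,
\[
\tau_{BCOV}(Z)=2^{\,4-2b_0(F)-b_1(F)-\frac{(t-1)(t-7)}{16}}\left(\frac{d(X,\iota)}{\det M}\right)^{2}\tau(X,\iota).
\]
\end{thm}

The value of the constant lets us compare different deformation types. This proves \cite[Conjecture 2.17]{I3}.

\begin{thm}\label{B}
If $(X_1,\iota_1)$ and $(X_2,\iota_2)$ are equivariantly birational, then $\tau(X_1,\iota_1)=\tau(X_2,\iota_2)$.
\end{thm}

We next evaluate these invariants. Say that $(X,\iota)$ is \emph{associated with} a 2-elementary K3 surface $(Y,\sigma)$ if $T$ is Hodge isometric to the anti-invariant lattice of $\sigma$. Such a surface exists unless $T$ is one of twelve lattices (Lemma \ref{twelve}). In particular it exists if $t\geqq3$, or if the bilinear form of $M$ takes an odd value. The pair $(X,\iota)$ need not be birational, or even deformation equivalent, to $(Y^{[2]},\sigma^{[2]})$: the determinants of their invariant lattices may differ. The quotients are nevertheless birational.

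\begin{thm}\label{C}
Let $(X,\iota)$ be associated with $(Y,\sigma)$ of type $M_0$. Then $X/\iota$ is birational to $Y^{[2]}/\sigma^{[2]}$. Moreover, there is a constant $C_{M_0}>0$ depending only on $M_0$ such that
\[
\tau_{BCOV}(Z)=C_{M_0}\,\tau_{M_0}(Y,\sigma)^{-(t+1)}.
\]
\end{thm}

By Ma-Yoshikawa \cite{MY}, the right side is given by a Borcherds product and a Siegel modular form; see \eqref{auto}. This extends \cite[Theorems 0.2 and 0.3]{I3}, in particular to non-natural involutions. We do not evaluate $C_{M_0}$. For the twelve remaining lattices Theorems \ref{A} and \ref{B} hold, but we obtain no automorphic formula.

The proof in \cite{I3} compares curvatures and applies the residue theorem on the moduli space. We instead compare Quillen metrics on a single variety, regarding $\tau(X,\iota)$ as a BCOV invariant of the orbifold $X/\iota$. Yoshikawa \cite{Y14} made such a comparison for Borcea-Voisin threefolds, and the general question is raised in \cite{FZ}. We borrow deformation to the normal cone and the adiabatic limit from the blow-up formulae of Bismut \cite{Bi97} and Zhang \cite{Zh}, and the treatment of a covering as a divisor in a $\PP^1$-bundle from X.~Ma \cite{Ma23}. These reduce the problem to a few universal constants, which we determine on Kummer surfaces and Atiyah-Kodaira fibrations. The birational map in Theorem \ref{C} is a limit of O'Grady's duality of EPW sextics \cite{OG08}. The analogous duality of Kummer quartics appears in \cite{IKKR,KK}.

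Section 1 collects what we need on Quillen metrics and on the Torelli theorem. Section 2 contains the proofs of Theorems \ref{A} and \ref{B}. Section 3 contains the proof of Theorem \ref{C} and some examples.

\section{Preliminary}

\subsection{Equivariant analytic torsion and the BCOV invariant}

Let $W$ be a compact K\"ahler manifold of dimension $n$, on which an elementary abelian $2$-group $G$ acts by holomorphic isometries. Forms carry the metric induced by the Riemannian metric, so that $|dz|^2=2$ if $\omega=\frac i2dz\wedge d\bar z$. We integrate against $\omega^n/n!$. The constant in Theorem \ref{A} refers to these conventions.

Let $\xi$ be a hermitian holomorphic $G$-bundle and let $g\in G$. Set $\zeta_{q,g}(z)=\sum\lambda^{-z}\operatorname{Tr}(g|_{E_\lambda})$, where $E_\lambda$ runs over the eigenspaces of $(\bar\partial+\bar\partial^*)^2$ on $A^{0,q}(\xi)$ with $\lambda\neq0$. Define
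\[
\log\tau_g(\xi)=-\sum_q(-1)^qq\,\zeta'_{q,g}(0),\qquad \cT_g(W)=\prod_p\tau_g(\Omega^p_W)^{(-1)^pp}.
\]
We omit $g$ when $g=1$. Serre duality gives
\begin{equation}\label{serre}
\tau_g(\Omega_W^{n-p})=\tau_g(\Omega_W^p)^{(-1)^{n+1}},\qquad\text{hence}\qquad\prod_p\tau_g(\Omega_W^p)^{(-1)^p}=1.
\end{equation}

Let $\nu_k(W)$ be the logarithm of the $L^2$-Gram determinant of $H^k(W,\ZZ)$ modulo torsion. Let $\nu_k^\pm(W)$ be the same for the two eigenlattices of $g$. Poincar\'e duality is an $L^2$-isometry, so $\nu_{2n-k}=-\nu_k$, and $\nu^\pm_k+\nu_{2n-k}^\pm$ is topological.

Suppose that $\theta$ is a nowhere vanishing holomorphic $n$-form on $W$. For a submanifold $W'$ with the induced metric, set
\[
\ell(W')=\int_{W'}\log|\theta|^2\,c_{\rm top}(TW').
\]
The definition of the BCOV invariant (\cite{EFM}, \cite[\S2.1]{I3}) then reads
\begin{equation}\label{bcov}
\begin{split}
\log\tau_{BCOV}(W)={}&\log\cT(W)+\sum_{k<n}(-1)^k(k-n)\nu_k(W)\\
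&-\frac{\ell(W)}{12}+\frac{\chi(W)}{12}\log\|\theta\|_{L^2}^2.
\end{split}
\end{equation}

\subsection{Equivariant Quillen metrics}

Let $\lambda(\xi)$ be the collection of the determinant lines of the isotypic parts of $H^\bullet(W,\xi)$. For a collection $x=(x_\varrho)$ of generators, indexed by the characters $\varrho$ of $G$, set
\[
\log\|x\|_Q^2(g)=\log\tau_g(\xi)+\sum_\varrho\varrho(g)\log\|x_\varrho\|^2_{L^2}.
\]
The \emph{defect} at $g$ of an isomorphism $\phi$ between products of such lines is $\log\|\phi x\|_Q^2(g)-\log\|x\|_Q^2(g)$. We use the following four theorems. The sign conventions for secondary classes will play no role.

\smallskip
(Q1) \emph{Anomaly formula} \cite{Bi95}. A change of the metrics on $TW$ and $\xi$ changes $\log\|x\|^2_Q(g)$ by the integral over $W^g$ of the Bott-Chern class of $\Td_g(TW)\ch_g(\xi)$. Here $\tilde c_1=\log(h'/h)$ for a line bundle whose metric changes from $h$ to $h'$.

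\smallskip
(Q2) \emph{Immersion formula} \cite{BL,Bi95}. Let $D$ be a smooth invariant divisor, and let $0\to\xi_1\to\xi_0\to\xi_D\to0$ be a resolution of a $G$-bundle on $D$. Assume Bismut's condition (A): $\xi_D$ has the quotient metric, and $\ker(\xi_1|_D\to\xi_0|_D)\cong N_D^*\otimes\xi_D$ is an isometry. The defect of $\lambda(\xi_0)\otimes\lambda(\xi_1)^{-1}\cong\lambda(\xi_D)$ is
\[
\int_{W^g}\!\Td_g(TW)\,T_g(\xi_\bullet)+\int_{D^g}\!\Bigl(\frac{\widetilde{\Td}_g(TD,TW,N_D)}{\Td_g(N_D)}+\Td_g(TD)R_g(N_D)\Bigr)\ch_g(\xi_D).
\]
Here $T_g(\xi_\bullet)$ is the Bott-Chern current and $R_g$ is a universal characteristic class.

\smallskip
(Q3) \emph{Submersion formula} \cite{BB,Ma00}. Let $f:W\to B$ be an equivariant submersion of compact K\"ahler manifolds with all $R^kf_*\xi$ locally free. Give these their $L^2$-metrics. The defect of $\lambda(\xi)\cong\bigotimes_k\lambda(R^kf_*\xi)^{(-1)^k}$ is
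\[
\int_{B^g}\Td_g(TB)\,T_g(f,\xi)+\int_{W^g}\widetilde{\Td}_g(T_{W/B},TW,f^*TB)\ch_g(\xi),
\]
where $T_g(f,\xi)$ is the analytic torsion form.

\smallskip
(Q4) \emph{Vanishing theorem} \cite{Bi04}. One has $\sum_p(-1)^pT_g(f,\Omega^p_{W/B})\in\operatorname{Im}\partial+\operatorname{Im}\bar\partial$.

\smallskip
The references put a factor $(2\pi)^{-\dim W}$ in the $L^2$-metric. Removing it only adds a constant to $R_g$. We use (Q1) to \emph{define} Quillen metrics for any invariant hermitian metric on $TW$. Then (Q2) and (Q3) persist, by the transitivity of Bott-Chern classes and the equations satisfied by $\partial\bar\partial T_g$. The torsion form in (Q3) is always formed with a K\"ahler fibration.

The objects $T_g(\xi_\bullet)$ and $T_g(f,\xi)$ are given by superconnection formulae, which are local on $W$ and on $B$ respectively. Tensoring by a hermitian bundle $\xi'$ on $W$, respectively on $B$, multiplies them by $\ch_g(\xi')$. The wave front set of $T_g(\xi_\bullet)$ is conormal to $D^g$, and its formation commutes with transversal restriction \cite{BGS,Bi95}. Its integrals therefore vary continuously in smooth families. We represent Bott-Chern classes by the usual transgression integrals, which are local too.

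\subsection{Metric-independent combinations}

For a K\"ahler metric, set
\[
\cQ_g(W)=\log\cT_g(W)+\sum_k(-1)^k\frac k2\,(\nu_k^+-\nu_k^-).
\]
We shall often use the following consequence of complex conjugation. Let $j_{p,q}$ and $j_k$ be the logarithms of the squared $L^2$-Jacobians of an isomorphism of real Hodge structures, in bidegree $(p,q)$ and in degree $k$. Then $j_{p,q}=j_{q,p}$, so
\begin{equation}\label{conj}
\sum_{p,q}(-1)^{p+q}p\,j_{p,q}=\sum_k(-1)^k\frac k2\,j_k.
\end{equation}
In particular, $\cQ_g(W)$ varies with the metric as $\log\|\cdot\|_Q^2(g)$ does on $\bigotimes_p\lambda(\Omega^p_W)^{(-1)^pp}$. We extend it to hermitian metrics by this rule.

\begin{lem}\label{indep}
Fix $\theta$ as above. The numbers $\cQ(W)-\frac1{12}\ell(W)$ and
\[
\Theta(W,g)=\tfrac12\cQ_g(W)+\cQ(W^g)-\tfrac18\ell(W^g)
\]
do not depend on the invariant hermitian metric. If $G=\{1,g_1,g_2,g_3\}$, neither does
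\[
\Xi(W)=\cQ_{g_2}(W^{g_1})+\cQ_{g_3}(W^{g_2})+\cQ_{g_1}(W^{g_3})-\tfrac14\ell(W^G).
\]
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ be the Chern roots of $W^g$, and let $u_j$ be those of its normal bundle $N$. Then
\[
\Td_g(TW)\sum_p(-y)^p\ch_g(\Omega^p_W)=\prod_i\frac{x_i(1-ye^{-x_i})}{1-e^{-x_i}}\prod_j\frac{1+ye^{-u_j}}{1+e^{-u_j}}.
\]
Write $c_i=c_i(TW^g)$. The value and the derivative at $y=1$ are
\begin{equation}\label{classes}
c_m\qquad\text{and}\qquad-c_{m-1}+\frac n2c_m-c_m\Bigl(\frac{c_1}{12}+\frac{c_1(N)}4\Bigr)+\cdots,
\end{equation}
where the dots have degree greater than $m+1$. Only degree $m+1$ contributes to (Q1). For the three combinations of $\cQ$'s, the contributions add up to $-a\,c_1(TW)c_{\rm top}(TW')$, with $(a,W')=(\frac1{12},W)$, $(\frac18,W^g)$, $(\frac14,W^G)$. Since $c_1(TW)=dd^c\log|\theta|^2$, integration by parts shows that the Bott-Chern integral is the variation of $a\,\ell(W')$.
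\end{proof}

\subsection{Manifolds of $K3^{[2]}$-type}

Let $X,X'$ be projective manifolds of $K3^{[2]}$-type. Let $\mathcal W_X$ be the group generated by the reflections in the integral $(1,1)$-classes of square $-2$. We use Verbitsky's Torelli theorem in the following form; see \cite[\S\S1, 5, 6, 9]{Mk11} and \cite{Mo}.

\smallskip
(T1) Every Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$ is uniquely of the form $\pm w\circ f^*$, with $w\in\mathcal W_X$ and $f:X\dashrightarrow X'$ birational. The map $f$ is determined by $f^*$ \cite{Be83,HT}. A Hodge isometry matching the K\"ahler cones is induced by an isomorphism.

\smallskip
(T2) The prime divisors of negative square bound a fundamental chamber of $\mathcal W_X$ containing the K\"ahler cone, and their reflections generate $\mathcal W_X$.

\smallskip
(T3) Consider the integral $(1,1)$-classes of square $-2$, or of square $-10$ and divisibility $2$. Their orthogonal hyperplanes are locally finite in the positive cone. The resulting chambers are exactly the images there of K\"ahler cones of manifolds $X'$ under Hodge isometries.

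\begin{lem}\label{torelli}
If a Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$ intertwines two involutions $\iota'$ and $\iota$, then $(X,\iota)$ and $(X',\iota')$ are equivariantly birational.
\end{lem}

\begin{proof}
Write the isometry as $\pm wf^*$. Then $wf^*=(\iota^*w\iota^*)(\iota^*f^*\iota'^*)$. The uniqueness in (T1) gives $f=\iota'f\iota$.
\end{proof}

\section{Comparison between $\tau$ and $\tau_{BCOV}$}

We first compute the BCOV invariant of the resolved quotient by any involution whose fixed locus has codimension $2$. Allowing all dimensions is what makes it possible to find the constants from examples.

\subsection{The BCOV invariant of a resolved quotient}

Let $V$ be a projective manifold of dimension $n$, and let $s$ be an involution whose fixed locus $F$ is empty or of pure codimension $2$. Let $b:\tV\to V$ be the blowup along $F$, with exceptional divisor $q:E\to F$. Let $\pi:\tV\to R=\tV/s$ be the quotient and $i:E\to R$ the inclusion. There is an exact sequence
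\begin{equation}\label{ses}
0\to H^k(V,\QQ)_+\xrightarrow{\alpha}H^k(R,\QQ)\xrightarrow{\beta}H^{k-2}(F,\QQ)\to0,
\end{equation}
where $\pi^*\alpha=b^*$ and $\beta=q_*i^*$. The normal bundle of $E$ in $R$ has degree $-2$ on the fibers of $q$, so $\beta i_*q^*=-2$. Hence $\phi(x,y)=\alpha(x)-\frac12i_*q^*y$ splits \eqref{ses} as a sequence of Hodge structures, and
\begin{equation}\label{pairing}
\int_R\phi(x,y)\,\phi(x',y')=\frac12\int_Vxx'-\frac12\int_Fyy'.
\end{equation}
Let $d_k\in\QQ_{>0}$ be the generalized index of $H^k(R,\ZZ)$ in $\phi\bigl(H^k(V,\ZZ)_+\oplus H^{k-2}(F,\ZZ)\bigr)$, all groups being taken modulo torsion.

\begin{thm}\label{general}
Suppose that $V$ has an $s$-invariant nowhere vanishing holomorphic $n$-form. For an invariant Ricci-flat K\"ahler metric on $V$,
\begin{align*}
\log\tau_{BCOV}(R)={}&\tfrac12\log\cT(V)+\tfrac12\log\cT_s(V)+\log\cT(F)+\frac{\chi(R)}{12}\log\frac{\vol(V)}2\\
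&+\sum_{k<n}(-1)^k(k-n)\bigl\{\nu_k^+(V)+\nu_{k-2}(F)+2\log d_k-b_k(R)\log2\bigr\}.
\end{align*}
\end{thm}

\subsection{A local formula}\label{ss-local}

Here $K_V$ is arbitrary. With a view to Section 3, we allow an automorphism $\gamma$ commuting with $s$, with $\gamma^2=1$. Only $\gamma=1$ is needed for Theorem \ref{general}. Set
\[
G=\langle s,\gamma\rangle,\qquad S=V^\gamma\cup V^{\gamma s},\qquad\Sigma=V^G=S\cap F.
\]
The sequence \eqref{ses} induces isomorphisms
\[
\phi_p:\lambda(\Omega^p_V)^s\otimes\lambda(\Omega_F^{p-1})^{-1}\to\lambda(\Omega^p_R),
\]
where the superscript $s$ denotes the invariant part. Let $[\phi_p]$ be the defect at $\gamma$. On an invariant part, the logarithmic norm at $\gamma$ is the average of the full logarithmic norms at $\gamma$ and $\gamma s$. We factor $\phi_p$ into three steps, omitting some pullbacks from the notation.

\smallskip
\emph{Step 1.} Write $\pi_*\OO_{\tV}=\OO_R\oplus L^{-1}$. Then $\tV$ is a divisor in the $\PP^1$-bundle $P=\PP(L\oplus\OO_R)$ over $R$. On $P$ and on $\tV$ we have exact sequences
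\begin{gather*}
0\to\Omega^p_R(-\tV)\to\Omega^p_R\to\pi^*\Omega^p_R\to0,\\
0\to\pi^*\Omega_R^p\to\Omega^p_{\tV}\to N^*_{E/\tV}\otimes\Omega_E^{p-1}\to0.
\end{gather*}
The only direct image of $\Omega^p_R(-\tV)$ on $R$ is $\Omega^p_R\otimes L^{-1}$, in degree $1$. The involution $s$ acts by $-1$ on this bundle and on $N^*_{E/\tV}\otimes\Omega_E^{p-1}$. So these sequences and the submersion $P\to R$ give $\pi^*:\lambda(\Omega^p_R)\cong\lambda(\Omega^p_{\tV})^s$.

\smallskip
\emph{Step 2.} In local coordinates one sees that the cokernel of $b^*\Omega^p_V\to\Omega^p_{\tV}$ is the bundle $\Omega^1_{E/F}\otimes\bigwedge^{p-1}(N^*_{E/\tV}\oplus q^*\Omega^1_F)$ on $E$. Its invariant part is $\Omega^1_{E/F}\otimes q^*\Omega_F^{p-1}$. This resolution and the submersion $q$ give $\lambda(\Omega^p_{\tV})^s\cong\lambda(b^*\Omega^p_V)^s\otimes\lambda(\Omega_F^{p-1})^{-1}$.

\smallskip
\emph{Step 3.} Let $\mathscr V$ be the blowup of $V\times\PP^1$ along $F\times\{0\}$. Its fiber $V_\infty$ over $\infty$ is $V$. Its fiber over $0$ is $\tV+P'$, where $P'$ is a $\PP^2$-bundle over $F$ and $\tV\cap P'=E$. For $\xi=\Omega^p_V$ we have on $\mathscr V$
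\begin{gather*}
0\to\xi(-V_\infty)\to\xi\to\xi|_{V_\infty}\to0,\qquad0\to\xi(-\tV)\to\xi\to b^*\xi\to0,\\
0\to\xi(-\tV-P')\to\xi(-\tV)\to\xi|_{P'}(-E)\to0.
\end{gather*}
The bundles $\xi(-V_\infty)$ and $\xi(-\tV-P')$ are isomorphic and acyclic, and $\xi|_{P'}(-E)$ has no direct images on $F$. So these sequences and the submersion $P'\to F$ give $b^*:\lambda(\xi)\cong\lambda(b^*\xi)$.

\smallskip
A \emph{system of metrics} $\h$ consists of invariant hermitian metrics on the tangent bundles of all these manifolds and on all the bundles above. We require (A) for each resolution. For each submersion we use the Fubini-Study metric on the fibers, and on the coefficient bundle the product of a Fubini-Study metric and a metric from the base. The metrics on $TF$ and on the three bundles in the source and target of $\phi_p$ are induced from $TV$ and $TR$. If a bundle receives two metrics, we pass from one to the other by (Q1).

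All our manifolds are proper over $V/s$. Away from $F$, each is locally over $V/s$ either empty, or $V$, or $V\times\PP^1$. Each resolution is there the tensor product of $\Omega^p_V$ with a fixed complex on a point or on $\PP^1$. For $P$ we use the fiber coordinate $y$ in which $\tV=\{y=\pm1\}$. Fix once and for all metrics on these complexes and on $T\PP^1$, invariant under $y\mapsto-y$ in the case of $P$.

Call $\h$ \emph{standard} at a point of $V\setminus F$ if, over a neighborhood of it, $\h$ is the product of the metric of $V$ with these fixed metrics. The letter $K$ denotes a compact neighborhood of $\Sigma$ such that $\h$ is standard along $S\setminus K$; the choice $K=V$ is allowed. If the metrics are chosen in turn, each requirement is a convex condition. So partitions of unity allow us to construct systems, to extend them, and to put them in families.

\begin{prop}\label{local}
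There is a universal constant $\kappa$ such that
\[
[\phi_p]=\kappa\int_{R^\gamma}\Td_\gamma(TR)\ch_\gamma(\Omega^p_R)+I_p(\h).
\]
Here $I_p(\h)$ is a fixed linear combination of the displayed integral and of the integrals in {\rm(Q1)--(Q3)}, with each integrand multiplied by a cutoff function on $V/s$ equal to $1$ near the image of $K$. It does not depend on the cutoff. In particular, $I_p(\h)$ is defined even for noncompact $V$, provided $K$ is compact.
\end{prop}

\begin{proof}
Apply (Q1)--(Q3) to the three steps for $g=\gamma$ and $g=\gamma s$, and average. In (Q3) take as K\"ahler form the Fubini-Study form plus a form from the base. The torsion form does not depend on the latter.

All integrals are over $g$-fixed loci, and these lie over $S/s$. Where $\h$ is standard, integrate over $\PP^1$ or over its fixed points. Each integrand becomes a constant multiple of $\Td_g\ch_g(\Omega^p)$. Away from $F$, the map $V^\gamma\sqcup V^{\gamma s}\to R^\gamma$ is an \'etale double cover, and over $R^\gamma$ the elements $\gamma,\gamma s$ act on the fibers of $P$ as the two maps $y\mapsto\pm y$. Hence the total integrand there is $\kappa\Td_\gamma(TR)\ch_\gamma(\Omega^p_R)$ for a universal $\kappa$. After subtracting this form we may insert the cutoff.
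\end{proof}

\subsection{Reduction to the normal bundle}

Consider an expression
\begin{equation}\label{expr}
\cL(\h)=\sum_pa_pI_p(\h)+\sum_ie_i\,\ell(W_i),
\end{equation}
where the $W_i$ are fixed loci of subgroups of $G$, in $V$ or in $R$, lying over $S/s$. The second sum is allowed only if $K_V$ is trivialized by an $s$-invariant form $\theta$, which then also trivializes $K_R$. We require that its integrands cancel on $V/s$ wherever $\h$ is standard, and that $\sum e_i\chi(W_i)=0$. Thus $\cL$ depends only on the data near $K$, and it is unchanged when $\theta$ is multiplied by a constant.

\begin{lem}\label{model}
Suppose that $G$ acts on the fibers of the normal bundle $N$ of $\Sigma$ by a fixed representation $\CC^l$. There are characteristic classes $J_0,\dots,J_l$ of such $G$-bundles with the following property. If $\cL$ is independent of $\h$, then
\[
\cL=\sum_{k,j}a_{k+j}\int_\Sigma\Td(T\Sigma)\ch(\Omega^k_\Sigma)J_j(N)+c'\chi(\Sigma).
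\]
The $J_j$ depend only on the representation. The constant $c'$ depends only on the representation and on the subgroups and coefficients in the second sum. Neither depends on $\dim\Sigma$.
\end{lem}

\begin{proof}
We first replace $V$ by $N$. Let $\mathscr N\to\CC$ be the deformation to the normal bundle, with fiber $V$ over $u\neq0$ and $N$ over $0$. If $(x,z)$ are coordinates linearizing $G$, with $\Sigma=\{z=0\}$, then $(x,z/u,u)$ are coordinates on $\mathscr N$. So $\mathscr N$ is locally an equivariant product, and all the objects of \S\ref{ss-local} form smooth families. The forms $u^{-l}\theta$ extend at $u=0$ to a nowhere vanishing form $\theta_0$ which is constant along the fibers of $N$.

Let $\h_0$ be any system on $N$ with $K$ compact. On a neighborhood of $K$, extend it to systems $\h_u$ for small $u$, standard outside a slightly larger compact set. For $u\neq0$, extend $\h_u$ to all of $V$. By hypothesis $\cL(\h_u)=\cL$. By continuity in $u$, we get $\cL(\h_0)=\cL$. In the same way, the total integral of $\sum e_ic_{\rm top}(TW_i)$ vanishes on the model $N$.

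We now choose $\h_0$. Let $H$ be the centralizer of $G$ in $U(l)$, and fix an $H$-invariant system on $\CC^l$ with $K$ the unit ball. Choose a metric $g_\Sigma$ on $\Sigma$ and an invariant metric on $N$. If $\theta$ is present, multiply the latter by a function so that $\theta_0$ has norm $1$ as a section of $K_\Sigma\otimes\det N^*$.

Every manifold $W$ in our construction for $N$ is a bundle over $\Sigma$ associated with the frame bundle of $N$. The Chern connection gives smooth splittings
\[
TW=T\Sigma\oplus T_{W/\Sigma},\qquad\Omega^p_W=\bigoplus_{k+j=p}\Omega^k_\Sigma\otimes\Omega^j_{W/\Sigma},
\]
and all our maps respect them. Use $\epsilon^{-2}g_\Sigma$ on the factors coming from $\Sigma$, and the fixed system on the vertical factors. This defines a system $\h^\epsilon$ on $N$, with $K$ the unit ball bundle.

Rescale the summands by powers of $\epsilon$ so that the metrics become independent of $\epsilon$. The maps are unchanged, while the off-diagonal parts of the $\bar\partial$-operators are multiplied by $\epsilon$. So the hermitian holomorphic bundles form a smooth family which extends to $\epsilon=0$, where the splittings are holomorphic and orthogonal.

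At $\epsilon=0$, each integrand of $I_p$ is a sum over $k+j=p$ of products of $\Td(T\Sigma)\ch(\Omega^k_\Sigma)$ with the corresponding integrand for vertical tangent bundles and vertical $j$-forms. The second factor involves only associated bundles and associated projective fibrations. In a holomorphic frame of $N$ which is normal at a point of $\Sigma$, it is determined over that point by the fixed system and the curvature of $N$. Its fiber integral is therefore an $H$-invariant power series in this curvature. Adding the terms defines $J_j(N)$.

Finally, on $W_i$ the function $\log|\theta_0|^2$ is $2\dim\Sigma\cdot\log\epsilon$ plus a fixed $H$-invariant function on the fiber. The first term drops out, because the total integral of $\sum e_ic_{\rm top}(TW_i)$ is zero. Since $c_{\rm top}(TW_i)$ tends to $c_{\rm top}(T\Sigma)c_{\rm top}(T_{W_i/\Sigma})$, the rest tends to $c'\chi(\Sigma)$. Letting $\epsilon\to0$ in $\cL=\cL(\h^\epsilon)$ gives the formula.
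\end{proof}

\subsection{Proof of Theorem \ref{general}}

Let $\gamma=1$, so that $\Sigma=F$ and $N$ has rank $2$. Write
\[
J=J_0-J_1+J_2=\kappa_0+\kappa_1c_1(N)+\cdots.
\]
For K\"ahler metrics on $V$ and $R$, let $j_k$ be the logarithm of the squared $L^2$-Jacobian of $\phi$ in degree $k$. By \eqref{pairing} and Poincar\'e duality,
\begin{equation}\label{jac}
j_k+j_{2n-k}=-2b_k(R)\log2.
\end{equation}

\begin{lem}\label{k0}
We have $\kappa=-\log2$ and $\kappa_0=0$.
\end{lem}

\begin{proof}
The first class in \eqref{classes} has no term of degree $m+1$, so $\sum(-1)^p[\phi_p]$ is independent of $\h$. By Proposition \ref{local} and Lemma \ref{model}, it equals $\kappa\chi(R)+\kappa_0\chi(F)$. By \eqref{serre} and \eqref{jac}, it also equals $\sum(-1)^kj_k=-\chi(R)\log2$. Now take first an Enriques involution, and then $-1$ on an abelian surface.
\end{proof}

\begin{lem}\label{k1}
We have $\kappa_1=0$.
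\end{lem}

\begin{proof}
By Atiyah \cite{At}, there is a product of curves $B\times B'$ with a double cover $\mathcal C$ branched along a smooth curve $\Gamma$, where $\Gamma$ is \'etale over $B$ and $\Gamma^2<0$. Let $V$ be the product of $\mathcal C$ with an elliptic curve, and let $s$ be the covering involution times $-1$. Then $V\to B$ and $R\to B$ are submersions, $F\to B$ is \'etale, and $\deg N=2\Gamma^2\neq0$. Let $R_0,V_0,F_0$ denote the fibers over a point of $B$.

Carry out \S\ref{ss-local} with forms relative to $B$. In $\sum(-1)^p[\phi_p]$, correct the Quillen metrics on $W=R,V,F$ by the $\widetilde{\Td}_g$-terms of (Q3) for $W\to B$. This amounts to replacing $TW$ by the orthogonal sum $T_{W/B}\oplus TB$. Call the resulting number $A$.

The variation of $A$ is a sum of Bott-Chern integrals for the classes $\Td(TB)c_{\rm top}(T_{W^g/B})$. A change of the vertical metrics contributes nothing, for degree reasons, since $B$ is a curve. A change of the metric of $B$ contributes nothing, because $\chi(R_0)=\frac12\chi(V_0)+\frac32\chi(F_0)$. So $A$ is independent of all metrics.

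The added terms cancel where $\h$ is standard, and they vanish in the split limit $\epsilon=0$. The proof of Lemma \ref{model} therefore applies, with $g_\Sigma$ pulled back from $B$ and with only $k=0$ present. By Lemma \ref{k0} it gives
\begin{equation}\label{kod}
\begin{split}
A&=\kappa\sum_p(-1)^p\chi(\Omega^p_{R/B})+\int_F\Td(TF)J(N)\\
&=-\chi(\OO_B)\chi(R_0)\log2+\kappa_1\deg N.
\end{split}
\end{equation}

Now compute $A$ with K\"ahler metrics on $V$ and $R$. By (Q3) and (Q4), it compares the Quillen metrics on $B$ of the Hodge bundles of $R/B$ for two $L^2$-metrics: that of $R$, and that transported by $\phi$. The fiberwise K\"ahler classes are flat, so both metrics come from flat polarizations. They differ by a flat positive self-adjoint endomorphism of the variation of Hodge structure.

An eigenvalue $\mu$ in degree $k$ contributes $(-1)^k\log\mu$ times the holomorphic Euler characteristic of its eigenbundle. This bundle is flat, so the Euler characteristic is its rank times $\chi(\OO_B)$. Applying \eqref{jac} to $R_0$, we get $A=-\chi(\OO_B)\chi(R_0)\log2$. Comparison with \eqref{kod} gives $\kappa_1=0$.
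\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\chi(R)=\frac12\chi(V)+\frac32\chi(F)$, the expression
\[
\cL=\sum_p(-1)^pp\,I_p-\frac1{12}\Bigl(\ell(R)-\frac12\ell(V)-\frac32\ell(F)\Bigr)
\]
has the form \eqref{expr}. It varies with $\h$ as
\[
\bigl(\cQ(R)-\tfrac1{12}\ell(R)\bigr)-\tfrac12\bigl(\cQ(V)-\tfrac1{12}\ell(V)\bigr)-\Theta(V,s)
\]
does, so it is constant by Lemma \ref{indep}. Let $m=n-2$. Lemma \ref{model} and \eqref{classes} give
\[
\cL=\int_F\Bigl\{\Bigl(-c_{m-1}(F)+\frac m2c_m(F)\Bigr)J+c_m(F)(2J_2-J_1)\Bigr\}+c'\chi(F).
\]
By Lemmas \ref{k0} and \ref{k1}, $\cL=c\,\chi(F)$ for a constant $c$ independent of $n$.

We evaluate $\cL$ with the Ricci-flat metric on $V$ and any K\"ahler metric on $R$. By \eqref{serre} and \eqref{conj},
\[
\sum_p(-1)^pp\,[\phi_p]=\log\frac{\cT(R)}{\cT(V)^{1/2}\cT_s(V)^{1/2}\cT(F)}+\sum_k(-1)^k\frac k2j_k.
\]
By \eqref{jac}, the last sum is
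\[
\sum_{k<n}(-1)^k(k-n)\bigl(j_k+b_k(R)\log2\bigr)-\frac n2\chi(R)\log2.
\]
Its final term equals $\kappa\sum(-1)^pp\,\chi(\Omega^p_R)$, so it disappears when we pass from $[\phi_p]$ to $I_p$. Also
\[
j_k=\nu_k(R)-2\log d_k-\nu_k^+(V)-\nu_{k-2}(F).
\]
Normalize $\theta$ by $|\theta|=1$ on $V$. Then $\ell(V)=\ell(F)=0$, and $\theta$ has squared $L^2$-norm $\vol(V)/2$ on $R$. Substituting in \eqref{bcov} gives the asserted formula, with $c\,\chi(F)$ added to the right side.

It remains to find $c$. Take $V$ an abelian surface and $s=-1$. For a Ricci-flat surface with a $g$-invariant holomorphic volume form, $\tau_g(\Omega^2)=\tau_g(\OO)$, so $\cT_g=1$ by \eqref{serre}. On the K3 surface $R$, formula \eqref{bcov} thus gives $\log\tau_{BCOV}(R)=0$. The right side is $2\log\frac{\vol(V)}2-2\log\frac{\vol(V)}2+16c$. Hence $c=0$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

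\begin{proof}[Proof of Theorem \ref{A}]
We apply Theorem \ref{general} to $(V,s)=(X,\iota)$, so that $R=Z$. Write $b_i=b_i(F)$ and $\rho=\rk M=(21+t)/2$.

The symplectic form $\eta$ is parallel and $\eta^2$ is invariant. Hence $\tau_g(\Omega^4_X)=\tau_g(\OO_X)$ for $g=1,\iota$, and \eqref{serre} gives $\cT_g(X)=\tau_g(\Omega_X^1)^2$. Multiplication by $\eta$ gives $\tau(\Omega^3_X)=\tau(\Omega^1_X)$. Using \eqref{serre} again, we find
\begin{equation}\label{tors}
\cT(X)=1,\qquad\cT_\iota(X)=\tau_\iota(\Omega^1_X)^2,\qquad\cT(F)=\tau(\OO_F)^{-2}.
\end{equation}

The Fujiki relation $\int x^4=3(x,x)^2$ gives $\vol(X)=(\omega,\omega)^2/8$. It also gives $\int x^2\omega^2=(x,x)(\omega,\omega)$ for $x\perp\omega$. So the $L^2$-metric is $\pm\sqrt{2\vol(X)}$ times the Beauville-Bogomolov form on each of three orthogonal subspaces: $\mathbb R\omega$, the primitive real $(1,1)$-classes, and the real part of $H^{2,0}\oplus H^{0,2}$. Therefore
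\begin{equation}\label{gram}
\nu_2^+(X)=\frac\rho2\log(2\vol(X))+\log|\det M|,
\end{equation}
and the analogous formula holds for $\nu_2^-$ and $T$.

The odd cohomology of $X$ vanishes. So $b_1(Z)=0$, $b_2(Z)=\rho+b_0$, $b_3(Z)=b_1$, $d_0=1$ and $d_3=d(X,\iota)$.

To find $d_2$, let $E_i$ be the components of $E$. The map $\pi^*$ identifies $\phi(M\oplus H^0(F,\ZZ))$ with $M\oplus\bigoplus\ZZ E_i$, the group of invariant line bundles on $\operatorname{Bl}_F(X)$. Each such bundle has two opposite linearizations. Their signs along the $E_i$ define a homomorphism to $\{\pm1\}^{b_0}/\pm1$. It is surjective, as the bundles $\OO(E_i)$ show. Its kernel consists of the bundles which descend to $Z$, and $\operatorname{Pic}Z=H^2(Z,\ZZ)$. Thus $d_2=2^{b_0-1}$.

The terms $k=0,2,3$ in Theorem \ref{general} are now
\begin{gather*}
-4\log\tfrac{\vol(X)}2,\\
-\rho\log\tfrac{\vol(X)}2-2\log|\det M|-2\log\vol(F)+(4-2b_0)\log2,\\
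\nu_1(F)+2\log d(X,\iota)-b_1\log2.
\end{gather*}
By \cite[Proposition 2.14]{I3}, $\chi(Z)=(3t^2+717)/4$. So the total coefficient of $\log\frac{\vol(X)}2$ is $\frac{\chi(Z)}{12}-4-\rho=\frac{(t-1)(t-7)}{16}$. Together with \eqref{tors}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The 4-folds $Z_1$ and $Z_2$ are birational, so $\tau_{BCOV}(Z_1)=\tau_{BCOV}(Z_2)$ by \cite[Theorem A]{FZ}. We show that the two constants in Theorem \ref{A} agree. The birational map induces an equivariant isometry of $H^2$, so $M$ and $t$ agree.

The $Z_i$ have trivial canonical bundle. So their largest common open set $Z^\circ$ has a complement of codimension at least $2$ in each. It follows that $b_2(Z_i)$, hence $b_0(F_i)$, is independent of $i$.

By the local cohomology sequence, $H^3(Z_i,\ZZ)\to H^3(Z^\circ,\ZZ)$ is injective with torsion-free cokernel. Rationally its image is the weight $3$ part of $H^3(Z^\circ,\QQ)$, by mixed Hodge theory. Hence the two integral images coincide. In particular, $b_1(F_i)=b_3(Z_i)$ is independent of $i$.

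Let $X^\circ$ be the largest common open set of $X_1$ and $X_2$. It is invariant, and the part of $Z_i$ over $X^\circ/\iota_i$ lies in $Z^\circ$. A birational map of projective symplectic 4-folds is a composite of Mukai flops \cite{WW}. So $X_i\setminus X^\circ$ lies in a finite union of rational surfaces.

Every component $F'$ of $F_i$ with $b_1(F')\neq0$ therefore meets $X^\circ$. These components correspond birationally, which identifies $H^1(F_1,\ZZ)$ with $H^1(F_2,\ZZ)$. Since $H^1(F',\ZZ)$ injects into $H^1(F'\cap X^\circ,\ZZ)$, the map $\beta$ can be computed over $X^\circ$. So the two maps $\beta$ are identified, and $d(X_1,\iota_1)=d(X_2,\iota_2)$.
\end{proof}

\section{Explicit formulae and some examples}

\subsection{The case of natural involutions}

We need \cite[Theorem 4.6]{I2} without its hypotheses on $M_0$. Let $(Y,\sigma)$ be of type $M_0$, with $r=\rk M_0$ and fixed curve $C$. For an invariant Ricci-flat metric of volume $1$, Yoshikawa's invariant is $\tau_{M_0}(Y,\sigma)=\tau_\sigma(\OO_Y)\tau(\OO_C)\vol(C)$.

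\begin{prop}\label{hilb}
The product $\tau(Y^{[2]},\sigma^{[2]})\,\tau_{M_0}(Y,\sigma)^{2r-18}$ depends only on $M_0$.
\end{prop}

\begin{proof}
Write $\equiv$ for equality up to a deformation invariant of $(Y,\sigma)$. The surfaces of type $M_0$ form a single deformation class, so such a quantity depends only on $M_0$.

Take $V=Y\times Y$, with $s$ the transposition and $\gamma=\sigma\times\sigma$. Take $\theta=\eta\boxtimes\eta$, where $\eta$ is a holomorphic 2-form of $L^2$-norm $1$. Then $R=Y^{[2]}$ and
\[
V^\gamma=C\times C,\quad V^s\cong V^{\gamma s}\cong Y,\quad\Sigma\cong C,\quad R^\gamma=V^\gamma/s\sqcup V^{\gamma s}/s.
\]
By \eqref{serre}, \eqref{conj} and the rationality of $\phi$,
\[
\sum_p(-1)^pp\,[\phi_p]\equiv\cQ_\gamma(R)-\tfrac12\cQ_\gamma(V)-\tfrac12\cQ_{\gamma s}(V)-\cQ_\gamma(V^s).
\]
Step 1 of \S\ref{ss-local} also applies to the double covers $V^g\to V^g/s$ for $g=\gamma,\gamma s$, which are ramified along $\Sigma$. It expresses $\cQ(V^g/s)-\frac12\cQ(V^g)-\frac12\cQ_s(V^g)$, up to $\equiv$, by terms of the same kind as the $I_p$. The proofs of Proposition \ref{local} and Lemma \ref{model} apply to these terms unchanged. Hence
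\begin{equation}\label{comb}
\Theta(R,\gamma)-\tfrac12\Theta(V,\gamma)-\tfrac12\Theta(V,\gamma s)-\tfrac12\Xi(V)
\end{equation}
is, up to $\equiv$, a combination of such terms and of
\[
\ell(R^\gamma)-\tfrac12\ell(V^\gamma)-\tfrac12\ell(V^{\gamma s})-\ell(\Sigma).
\]
The corresponding sum of Euler characteristics is zero, and \eqref{comb} is independent of the metrics by Lemma \ref{indep}. Lemma \ref{model} expresses the local terms by Chern numbers. So \eqref{comb} is $\equiv0$.

Give $Y$ a Ricci-flat metric of volume $1$ and $V$ the product metric. Then $|\theta|=1$ and $\cQ(Y)=0$. For $W=Y$ or $C$, and $g=1$ or $\sigma$, we claim that
\[
\cQ_{g\times g}(W\times W)\equiv2\chi(W^g)\cQ_g(W),\qquad\cQ_s(W\times W)\equiv4\cQ(W).
\]
The first formula follows from the product formula for analytic torsion, the K\"unneth formula, \eqref{serre} and Poincar\'e duality.

For the second, only the products $x\boxtimes x$ of eigenforms contribute to the trace of $s$, with the sign $(-1)^{\deg x}$. Their bidegrees and eigenvalues are twice those of $x$. So $\log\cT_s(W\times W)$ equals $4\log\cT(W)$ for the metric divided by $2$. By (Q1), rescaling a metric by a fixed factor changes $\cQ_g$ and $\log\cT_g$ only by deformation invariants. Likewise, only $H^k\otimes H^k$ contributes to $\nu^+_{2k}-\nu^-_{2k}$, and it gives $2(-1)^k\nu_k(W)$ up to a constant. This proves the claim.

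Since $\gamma s$ is conjugate to $s$ by the isometry $1\times\sigma$, we obtain
\[
\Theta(V,\gamma)\equiv2\chi(C)\Theta(Y,\sigma),\qquad\Theta(V,\gamma s)\equiv0,\qquad\Xi(V)\equiv4\Theta(Y,\sigma).
\]
Thus $\Theta(R,\gamma)\equiv(\chi(C)+2)\Theta(Y,\sigma)$, and $\chi(C)=2r-20$ by the Lefschetz formula. By \eqref{serre}, $\Theta(Y,\sigma)\equiv-\log\tau_{M_0}(Y,\sigma)$. Finally, evaluate $\Theta(R,\gamma)$ with a Ricci-flat metric of volume $\frac12$, for which $|\theta|=1$. By \eqref{tors}, \eqref{gram} and Poincar\'e duality, $\Theta(R,\gamma)\equiv\log\tau(Y^{[2]},\sigma^{[2]})$.
\end{proof}

\subsection{Limits of dual EPW sextics}

Given $(X,\iota)$, let $\tL$ be the even unimodular overlattice of $H^2(X,\ZZ)\oplus\ZZ v$, where $v^2=2$. It has signature $(4,20)$. Declare $v$ to be invariant and of type $(1,1)$. The involution then extends to $\tL$, with anti-invariant lattice $T$. Its invariant lattice $\tM$ is 2-elementary, and its discriminant form is opposite to that of $T$.

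We recall two results of O'Grady \cite{OG06,OG08}. First, a general manifold of $K3^{[2]}$-type with a polarization $h$ of square $2$ is a double cover of an EPW sextic in $\PP^5$. Its second cohomology is obtained from $\ZZ h\oplus h^\perp$ by gluing $h/2$ to one of the two elements of square $-\frac12$ in the discriminant group of $h^\perp$. Second, gluing to the other element gives the Hodge structure of the double cover of the projectively dual sextic. The two sextics are birational via the Gauss map.

\begin{prop}\label{dual}
Let $v_1,v_2,\delta_1,\dots,\delta_m\in\tM$ be an orthogonal basis of $\tM_\QQ$, with $v_i^2=2$ and $\delta_j^2=-2$. For $i=1,2$, let $(X_i,\iota_i)$ be a manifold of $K3^{[2]}$-type with involution such that $H^2(X_i,\ZZ)$ is equivariantly Hodge isometric to $v_i^\perp$. Then $X_1/\iota_1$ and $X_2/\iota_2$ are birational.
\end{prop}

\begin{proof}
Set $h_1=v_2$, $h_2=v_1$ and $\Lambda=\langle v_1,v_2\rangle^\perp$. After changing the sign of the isometry if necessary, $h_i$ lies in the positive cone of $X_i$. There is an invariant K\"ahler class, so no hyperplane in (T3) contains the invariant lattice. A general invariant class near $h_i$ therefore lies in an invariant chamber whose closure contains $h_i$. By (T1), (T3) and Lemma \ref{torelli}, we may replace $(X_i,\iota_i)$ by an equivariantly birational pair on which $h_i$ is nef. A multiple of $h_i$ then defines an equivariant birational contraction $X_i\to\bar X_i$.

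By Namikawa \cite{Na} and Markman \cite{Mk10}, the induced map $\operatorname{Def}(X_i)\to\operatorname{Def}(\bar X_i)$ of universal deformation spaces is a finite Galois cover. Its group acts through the period map and is generated by the reflections in the contracted divisors. These are the prime divisors orthogonal to $h_i$. By (T2), their reflections generate the stabilizer of $h_i$ in $\mathcal W_{X_i}$. So the Galois group contains the reflections $s_{\delta_j}$.

Take a very general small disc $\Delta$ in the period domain of $\Lambda$, centered at our period, with coordinate $u$. It defines deformations $\mathscr X_i\to\Delta$ of $X_i$ and $\bar{\mathscr X}_i\to\Delta$ of $\bar X_i$. The class $h_i$ stays algebraic, and its positive multiples have no higher cohomology. So $\bar{\mathscr X}_i$ is the contraction defined by $h_i$, and it is projective over $\Delta$.

The isometry $\iota_i^*s_{\delta_1}\cdots s_{\delta_m}$ is $-1$ on $\Lambda$, so it fixes $\Delta$ pointwise. Hence $\iota_i$ fixes the image of $\Delta$ in $\operatorname{Def}(\bar X_i)$ pointwise. It therefore extends to a fiberwise antisymplectic involution of $\bar{\mathscr X}_i$. Let $\mathscr Y_i$ be the quotient. Its central fiber is birational to $X_i/\iota_i$.

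A very general fiber of $\mathscr X_i$ has Picard group $\ZZ h_i$ and equals the fiber of $\bar{\mathscr X}_i$. It is a double EPW sextic. Our involution is the covering involution, since both fix $h_i$ and are $-1$ on $\Lambda$. In $\tL$, the vectors $v_1/2$ and $v_2/2$ are glued to different elements of the discriminant group of $\Lambda$. By O'Grady's theorem, the very general fibers of $\mathscr Y_1$ and $\mathscr Y_2$ are dual sextics, hence birational.

The relative Hilbert scheme of $\mathscr Y_1\times_\Delta\mathscr Y_2$ has countably many components, each projective over $\Delta$. So, after shrinking $\Delta$ and making a finite base change, $\mathscr Y_1$ and $\mathscr Y_2$ have a common smooth bimeromorphic model $\mathscr Y$ over $\Delta$.

We finish with a specialization argument in the manner of Matsusaka-Mumford \cite{MM}. Let $\theta_i$ be a nowhere vanishing relative 4-form on $\mathscr X_i$, and set $\varpi_i=\theta_i\wedge du/u$. Since $X_i$ is a smooth divisor in the manifold $\mathscr X_i$, the only pole of $\varpi_i$ on a smooth modification of $\mathscr X_i$ is the strict transform of $X_i$. The form is invariant, so it descends to $\mathscr Y$. A pole of a form of top degree pulls back to a pole under a finite cover. Hence $\varpi_i$ has exactly one polar divisor $D_i$ on $\mathscr Y$. The pole is simple, and $D_i$ is birational to $X_i/\iota_i$.

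The general fiber of $\mathscr Y$ has geometric genus $1$, so $\varpi_2=f(u)\varpi_1$ with $f$ meromorphic. If $f$ had a zero or a pole at $0$, then $\varpi_2$ or $\varpi_1$ would have no pole. So $f$ is a unit, and $D_1=D_2$.
\end{proof}

\subsection{The case of arbitrary involutions}

An even 2-elementary lattice has two invariants besides its signature: the length $a$ of its discriminant group, and the parity $\delta\in\{0,1\}$ of its discriminant form. If the lattice is indefinite, it is determined by these invariants, and every automorphism of its discriminant form lifts to an isometry. These facts, and the list of the invariants that occur, are Nikulin's \cite[Theorems 3.6.2 and 3.6.3]{Ni}. Root lattices are taken negative definite.

\begin{lem}\label{basis}
Let $M$ be an even hyperbolic 2-elementary lattice of rank $\rho$, with $a\leqq\rho-2$ and $\rho+a\leqq22$. Then $M$ contains pairwise orthogonal vectors $w,\delta_1,\dots,\delta_{\rho-1}$ with $w^2=2$, $\delta_j^2=-2$ and $(w,M)=\ZZ$.
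\end{lem}

\begin{proof}
For $m=1,5,9$, adjoin $\frac12(w+\delta_1+\dots+\delta_m)$ to $\langle2\rangle\oplus\langle-2\rangle^m$. We get an even lattice $H_m$ with $(\rho,a,\delta)=(m+1,m-1,0)$, and it satisfies the conclusion. Each of $A_1,D_4,D_6,D_8,E_7,E_8$ is rationally spanned by orthogonal roots. So it suffices to write $M$ as the direct sum of some $H_m$ and of such root lattices.

We read this off from Nikulin's list. If $\delta=1$, then $M\cong H_1\oplus E_8^i\oplus L\oplus A_1^j$ with $L\in\{0,D_4,D_6,E_7\}$. If $\delta=0$, the possible pairs $(\rho,a)$ are $(2,0)$, $(6,2)$, $(6,4)$, and, with $a$ even, $(10,a\leqq8)$, $(14,2\leqq a\leqq8)$, $(18,a\leqq4)$. The pair $(10,8)$ is $H_9$. The pairs $(6,4)$, $(10,6)$, $(14,8)$ are $H_5\oplus D_4^i$. The others are sums of $H_1$ and copies of $D_4,D_8,E_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $r=\rk M_0$, so that $\rk M=r+1$ and $t+1=2r-18$.

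We claim that if $w\in\tM$ satisfies $w^2=2$ and $(w,\tM)=\ZZ$, then $w^\perp$ is equivariantly Hodge isometric to $H^2(Y^{[2]},\ZZ)$. Indeed, the second condition implies that $\ZZ w\oplus T$ is primitive in $\tL$. The lattice $\langle2\rangle\oplus T$ is also primitive in the lattice $\tL$ of $Y^{[2]}$, since there $T$ lies in the unimodular summand $H^2(Y,\ZZ)$. The two orthogonal complements are 2-elementary of signature $(1,r)$, with the same discriminant form. By Nikulin's theorems, the Hodge isometry between the two copies of $\langle2\rangle\oplus T$ extends to the unimodular lattices. It is equivariant because it preserves $T$. This proves the claim.

If $(v,\tM)=\ZZ$, the claim and Lemma \ref{torelli} show that $(X,\iota)$ is equivariantly birational to $(Y^{[2]},\sigma^{[2]})$.

Otherwise $\tM=\ZZ v\oplus M$, so $a(M)=a(M_0)-1$. Since $a(M_0)\leqq\min(r,22-r)$, Lemma \ref{basis} applies to $M$. By the claim, $w^\perp$ is the cohomology of $(Y^{[2]},\sigma^{[2]})$. Proposition \ref{dual}, with $v_1=v$ and $v_2=w$, shows that $X/\iota$ is birational to $Y^{[2]}/\sigma^{[2]}$.

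In both cases, by \cite[Theorem A]{FZ}, $Z$ has the same BCOV invariant as the Calabi-Yau 4-fold of $(Y^{[2]},\sigma^{[2]})$. For that pair the constant in Theorem \ref{A} is topological, so it depends only on $M_0$. Proposition \ref{hilb} now gives the formula.
\end{proof}

\begin{lem}\label{twelve}
The pair $(X,\iota)$ is associated with a 2-elementary K3 surface unless the invariants $(\rk T,a,\delta)$ of $T$ are $(22-j,\,j+2,\,1)$ with $0\leqq j\leqq10$, or $(16,6,0)$.
\end{lem}

\begin{proof}
Let $(2,r)$ be the signature of $\tM$, so that $a\leqq\rk T=22-r$. By Nikulin's existence conditions, there is an even 2-elementary lattice $M_0$ of signature $(1,r-1)$ with the same $(a,\delta)$ as $\tM$, except in two cases.

The first case is $a=r+2$. Then $r\leqq10$, and $\delta=1$ because $v/2$ lies in the dual of $\tM$. The second case is $\delta=0$ and $a=r\equiv6\pmod8$, which forces $r=6$.

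Outside these cases, $M_0\oplus T$ glues to the K3 lattice. By (T3), no root of $T$ is orthogonal to the period, since $T$ is orthogonal to a K\"ahler class. So the period is that of a 2-elementary K3 surface of type $M_0$ \cite[Theorem 1.8]{Y04}.
\end{proof}

In the excluded cases $t\leqq1$ and $a(M)=\rk M$, so the bilinear form of $M$ takes only even values. This gives the two criteria stated in the introduction.

Let $(r,a,\delta)$ be the invariants of $M_0$, and set $g=(22-r-a)/2$. We use the notation of \cite[Theorem 0.1]{MY}: $\Psi_T$ is the Borcherds lift of their elliptic modular form $2^{g-1}F_T+f_T$, and $\chi_g$ is the product of the even theta constants. Combining their theorem with Theorem \ref{C}, we get
\begin{equation}\label{auto}
\tau_{BCOV}(Z)=C'_{M_0}\Bigl(\|\Psi_T(H^{2,0}(X))\|\cdot\|\chi_g^8(\operatorname{Jac}Y^\sigma)\|\Bigr)^{\frac{t+1}{2^g(2^g+1)}}
\end{equation}
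for $(r,\delta)\neq(2,0),(10,0)$. In those two cases, $\chi_g^8$ is replaced by their form $\Upsilon_g$, and the denominator by $(2^g-1)(2^g+2)$. Theorem \ref{A} converts this into a formula for $\tau(X,\iota)$.

\subsection{Some examples}

\begin{exa}
Let $Y$ be a very general double plane with polarization $H$. Let $X$ be the compactified relative $\operatorname{Pic}^1$ of the genus $2$ curves in $|H|$, that is, the moduli space of sheaves with Mukai vector $(0,H,0)$. The covering involution $\sigma$ induces an involution $\iota$ of $X$, with $M=U$ and $t=-17$. It is not birational to a natural involution, because the invariant lattice of a natural involution has even determinant. Theorem \ref{C} gives $\tau_{BCOV}(Z)=C\,\tau_{\langle2\rangle}(Y,\sigma)^{16}$. Here the birationality can also be seen directly: $Y^{[2]}$ is birational to the relative $\operatorname{Pic}^0$, and the Kummer quartics $\operatorname{Pic}^0/\sigma$ and $\operatorname{Pic}^1/\sigma$ are projectively dual.
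\end{exa}

\begin{exa}
For a smooth double EPW sextic, $M=\langle2\rangle$ and $t=-19$. The fixed surface is connected with $b_1=0$ \cite{DK}. Theorem \ref{A} gives $\tau_{BCOV}(Z)=2^{-65/2}\tau(X,\iota)$. With \cite{FZ}, it follows that two smooth dual double EPW sextics have the same invariant $\tau$.
\end{exa}

\begin{exa}
For the natural involution coming from an Enriques surface $S$, we have $F=S$, $t=1$ and $|\det M|=2^{11}$. So the universal cover $Z$ of $S^{[2]}$ satisfies $\tau_{BCOV}(Z)=2^{-20}\tau(X,\iota)$.
\end{exa}

\end{document}
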